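# A short proof of the Dadarlat–Winter uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a $K_1$-injective strongly self-absorbing C\*-algebra and let $A$ be a unital C\*-algebra. Dadarlat and Winter proved that any two unital \*-homomorphisms $D\to A\otimes D$ are strongly asymptotically unitarily equivalent. We give a short proof directly from the definition. We construct one path of unitaries that pushes $D\otimes D$ into $D\otimes 1$. The theorem follows by using this path twice.

## 1. The theorem and earlier work

All C\*-algebras and \*-homomorphisms are unital, and $\otimes$ is the minimal tensor product. We write $\varphi\otimes 1$ for the map $b\mapsto\varphi(b)\otimes 1$, and similarly $1\otimes\varphi$.

Two \*-homomorphisms $\varphi,\psi\colon B\to C$ are *strongly asymptotically unitarily equivalent*, written $\varphi\sim\psi$, if there is a norm-continuous path of unitaries $(w_t)_{t\ge0}$ in $C$ with
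$$w_0=1,\qquad \lim_{t\to\infty}w_t\varphi(b)w_t^*=\psi(b)\quad(b\in B).$$
Taking adjoints and products of paths shows that $\sim$ is an equivalence relation. It is preserved by composition with a \*-homomorphism on either side.

Let $U_0(B)$ be the group of unitaries in $B$ that are joined to $1$ by a path of unitaries. It is norm-closed. The algebra $B$ is *$K_1$-injective* if every unitary of $B$ with trivial $K_1$-class lies in $U_0(B)$.

A separable C\*-algebra $D\ne\mathbb C$ is *strongly self-absorbing* [TW] if there are an isomorphism $\theta\colon D\to D\otimes D$ and unitaries $u_n\in D\otimes D$ such that
$$\theta_n(d):=u_n\theta(d)u_n^*\longrightarrow d\otimes 1\qquad(d\in D).\tag{1}$$
Note that each $\theta_n$ is an isomorphism.

**Theorem** (Dadarlat–Winter [DW, Theorem 2.2]). *Let $D$ be strongly self-absorbing and $K_1$-injective, and let $A$ be any unital C\*-algebra. Then $\sigma\sim\gamma$ for any two unital \*-homomorphisms $\sigma,\gamma\colon D\to A\otimes D$. In particular, this holds for any two unital endomorphisms of $D$.*

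Winter later proved that strongly self-absorbing algebras are $\mathcal Z$-stable, so that $K_1$-injectivity is automatic [W]. We prove the theorem as stated in [DW] and do not use Winter's result.

### The known proof

The argument in [DW] has four stages.

1. It starts from results of Toms and Winter: the half-flip is approximately inner, $\sigma$ and $\gamma$ are approximately unitarily equivalent, and the inclusion $A\otimes D\to A\otimes D\otimes D$ has approximate left inverses [TW, Proposition 1.5, Corollary 1.12, Remark 2.7].
2. It revisits the proof of approximate uniqueness to place the implementing unitaries in $U_0(A\otimes D)$ [DW, 1.4, 1.5].
3. It proves a basic homotopy lemma: a unitary in $U_0(A\otimes D)$ that almost commutes with a large finite subset of $\sigma(D)$ is joined to $1$ through unitaries that almost commute with a prescribed finite subset [DW, Lemma 2.1]. This is the main technical step.
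4. It uses that lemma to interpolate between consecutive implementing unitaries.

Szabó extended the theorem to group actions, using the same basic idea [S1]. Later papers such as [DP] and [P] quote the theorem from [DW]. I know of no other proof of the general statement.

### What is new

We prove the following proposition directly from (1), and show that the theorem is a formal consequence of it.

**Proposition.** *Let $D$ be strongly self-absorbing and $K_1$-injective. There is a \*-homomorphism $\mu\colon D\otimes D\to D$ such that $\mathrm{id}_{D\otimes D}\sim\mu\otimes1$.*

As a statement, this is a weak special case of the theorem. It is easy to prove because $\mu$ is not prescribed. We only need a path that converges to *some* map into $D\otimes1$, so we never have to connect two given approximate intertwiners.

The resulting proof needs no basic homotopy lemma, approximate uniqueness theorem or approximately inner half-flip. It uses no sequence algebras or infinite tensor products, and quotes no result about strongly self-absorbing algebras. Borrowed ideas are credited in Section 4.

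## 2. The proposition implies the theorem

Put $\beta(d)=\mu(1\otimes d)$. Restricting the proposition to $1\otimes D$ gives $1\otimes\mathrm{id}_D\sim\beta\otimes1$. Exchanging the two tensor factors gives
$$\mathrm{id}_D\otimes1\ \sim\ 1\otimes\beta .\tag{2}$$

Since $A\otimes D\cong A\otimes D\otimes D$, it suffices to consider \*-homomorphisms $\sigma\colon D\to A\otimes D\otimes D$. Put
$$\sigma'=(\mathrm{id}_A\otimes\mu)\circ\sigma\colon D\to A\otimes D.$$
Then
$$\sigma\ \sim\ \sigma'\otimes1\ \sim\ 1_{A\otimes D}\otimes\beta .$$
The first equivalence is implemented by $1_A\otimes w_t$, where $(w_t)$ is the path from the proposition. Indeed, conjugation by $1_A\otimes w_t$ converges to $(\mathrm{id}_A\otimes\mu)\otimes1$ on elementary tensors, and hence everywhere. The second equivalence is (2) composed with $\sigma'\otimes\mathrm{id}_D$.

The map $1_{A\otimes D}\otimes\beta$ does not depend on $\sigma$, so any two such maps $\sigma$ are equivalent. For endomorphisms of $D$, take $A=\mathbb C$. ∎

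## 3. Proof of the proposition

Write $E=D\otimes D$ and $L=D\otimes1\subset E$.

**Step 1.** *There are $z_n\in U_0(E)$ such that $\operatorname{dist}(z_nxz_n^*,L)\to0$ for every $x\in E$.*

By (1), $u_nxu_n^*\to\theta^{-1}(x)\otimes1\in L$ for every $x\in E$. Put
$$z_n=(\theta^{-1}(u_n^*)\otimes1)\,u_n=\lim_{k\to\infty}u_ku_n^*u_k^*u_n .$$
Commutators of unitaries have trivial $K_1$-class, and $E\cong D$ is $K_1$-injective. Since $U_0(E)$ is closed, $z_n\in U_0(E)$. As $z_nu_n^*$ is a unitary of $L$,
$$\operatorname{dist}(z_nxz_n^*,L)=\operatorname{dist}(u_nxu_n^*,L)\longrightarrow0 .$$

**Step 2.** *Let $F,G\subset E$ be finite and let $\varepsilon>0$. Suppose that $\operatorname{dist}(x,L)<\varepsilon$ for all $x\in F$. Then there is a path of unitaries $(v_s)_{s\in[0,1]}$ in $E$ with $v_0=1$ and*
$$\|v_sxv_s^*-x\|<2\varepsilon\qquad(x\in F,\ s\in[0,1]),\tag{3}$$
$$\operatorname{dist}(v_1yv_1^*,L)<\varepsilon/2\qquad(y\in G).\tag{4}$$

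The idea is to split a spare copy of $D$ off the first tensor factor, and push the second factor into that copy.

For $x\in F$ choose $d_x\in D$ with $\|x-d_x\otimes1\|<\varepsilon$. By (1), we can fix $k$ so large that the isomorphism
$$\Phi=\theta_k\otimes\mathrm{id}_D\colon E\to D\otimes D\otimes D$$
satisfies
$$\|\Phi(x)-d_x\otimes1\otimes1\|<\varepsilon\qquad(x\in F).\tag{5}$$
Note that $\Phi(L)=D\otimes D\otimes1$.

For every $c\in D\otimes E$ we have
$$\operatorname{dist}\big((1\otimes z_n)\,c\,(1\otimes z_n)^*,\ D\otimes D\otimes1\big)\longrightarrow0 .$$
This holds for elementary tensors by Step 1, and in general by linearity and density. Fix $n$ so that this distance is less than $\varepsilon/2$ for all $c\in\Phi(G)$.

Take any path of unitaries $(z(s))_{s\in[0,1]}$ in $E$ from $1$ to $z_n$, and put
$$v_s=\Phi^{-1}(1\otimes z(s)).$$
Then (4) holds by the choice of $n$. Since $1\otimes z(s)$ commutes with $d_x\otimes1\otimes1$, (3) follows from (5).

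**Step 3.** *Iteration.*

Let $x_1,x_2,\dots$ be dense in $E$. Starting from $w_0=1$, we build a path of unitaries $(w_t)_{t\geq 0}$, one unit interval at a time, so that for each integer $n\ge0$,
$$\operatorname{dist}(w_nx_iw_n^*,L)<2^{-n}\qquad(1\le i\le n).\tag{6}$$
For $n=0$ there is nothing to check. Given $w_n$, apply Step 2 with
$$\varepsilon=2^{-n},\qquad F=\{w_nx_iw_n^*:i\le n\},\qquad G=\{w_nx_iw_n^*:i\le n+1\},$$
and put $w_{n+s}=v_sw_n$ for $s\in[0,1]$. This extends the path continuously. Condition (4) gives (6) for $n+1$, and (3) gives
$$\|w_tx_iw_t^*-w_nx_iw_n^*\|<2^{1-n}\qquad(i\le n,\ t\in[n,n+1]).$$

These bounds are summable in $n$, so $w_tx_iw_t^*$ converges as $t\to\infty$. By (6), its limit lies in $L$. Since conjugation by $w_t$ is isometric and the $x_i$ are dense, $w_txw_t^*$ converges to an element of $L$ for every $x\in E$. Write this limit as $\mu(x)\otimes1$. A pointwise limit of unital \*-homomorphisms is a unital \*-homomorphism, so $\mu$ is as required. ∎

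## 4. Remarks

**A formula for the unitaries.** All choices in Section 3 are made inside $D\otimes D$, independently of $A$, $\sigma$ and $\gamma$. Let $\tilde w_t$ be $w_t$ with its two tensor factors exchanged. For $\sigma\colon D\to A\otimes D\otimes D$ put
$$V_t(\sigma)=(\sigma'\otimes\mathrm{id}_D)(\tilde w_t)\,(1_A\otimes w_t).$$
Section 2 shows that the path $V_t(\gamma)^*V_t(\sigma)$ implements $\sigma\sim\gamma$.

**Sources of the ideas.**

- The commutator correction in Step 1 is the device of [DW, Lemma 1.4]. Here it is applied to the unitaries in (1) rather than to an approximate half-flip. As in [DW], $K_1$-injectivity is used only to put commutators in $U_0$.
- Steps 2 and 3 are a reduced form of Elliott's one-sided intertwining argument [R, Proposition 2.3.5 and Theorem 7.2.2]. Szabó gave a version with continuous paths [S2, Lemma 2.1]. He combined it with the asymptotically inner half-flip, obtained from the uniqueness theorem, to prove an absorption theorem [S2, Theorem 2.2]. We argue in the opposite direction. We also do not need the limit map to be an isomorphism, so the surjectivity argument disappears.
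- The manipulations in Section 2 are modelled on [TW, Proposition 1.5 and Corollary 1.12]. The proof of that corollary ends by using that approximate unitary equivalence passes to pointwise limits. No such general principle is available for $\sim$. The equivalence $\sigma\sim\sigma'\otimes1$ replaces that step.

## References

Numbered statements refer to the arXiv versions where these exist.

[DP] M. Dadarlat and U. Pennig, *A Dixmier–Douady theory for strongly self-absorbing C\*-algebras*, J. Reine Angew. Math. 718 (2016), 153–181. arXiv:1302.4468.

[DW] M. Dadarlat and W. Winter, *On the KK-theory of strongly self-absorbing C\*-algebras*, Math. Scand. 104 (2009), 95–107. arXiv:0704.0583.

[P] M. Pagliero, *Unital embeddings of the Jiang–Su algebra are not unique*, preprint, 2026. arXiv:2610.02174.

[R] M. Rørdam, *Classification of nuclear, simple C\*-algebras*, in Encyclopaedia Math. Sci. 126, Springer, 2002.

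[S1] G. Szabó, *Strongly self-absorbing C\*-dynamical systems, II*, J. Noncommut. Geom. 12 (2018), 369–406. arXiv:1602.00266.

[S2] G. Szabó, *Strongly self-absorbing C\*-dynamical systems, III*, Adv. Math. 316 (2017), 356–380. arXiv:1612.02078.

[TW] A. S. Toms and W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007), 3999–4029. arXiv:math/0502211.

[W] W. Winter, *Strongly self-absorbing C\*-algebras are $\mathcal Z$-stable*, J. Noncommut. Geom. 5 (2011), 253–264. arXiv:0905.0583.
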